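\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title[$C^{*}$-algebras acting on $l^{p}$]{A short proof of Boedihardjo's theorem on $C^{*}$-algebras acting on $l^{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $p\in(1,\infty)\backslash\{2\}$. Boedihardjo proved that under a bounded representation of a $C^{*}$-algebra on $l^{p}(J)$, the unit ball has relatively compact orbits and the quotient by the kernel is residually finite dimensional. We give a short proof based on the expansion $e^{ith}=1+ith+O(t^{2})$ and the Peter--Weyl theorem. The proof also covers $p=1$, a case left open in his paper.
\end{abstract}
\maketitle

\section{Introduction}
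Given a set $J$ and $1\leq p<\infty$, we write $l^{p}(J)$ for the Banach space of $p$-summable complex functions on $J$ and $B(l^{p}(J))$ for the algebra of bounded operators on it. An {\it isomorphism} of Banach algebras is a bounded bijective homomorphism; it need not be isometric.

For $p\neq 2$, only commutative $C^{*}$-algebras embed isometrically into $B(l^{p}(J))$, by a theorem of Gardella and Thiel \cite{Gardella}. Boedihardjo \cite{Boedihardjo} proved that when $p\in(1,\infty)\backslash\{2\}$, the $C^{*}$-algebras that embed isomorphically are exactly the residually finite dimensional ones (Corollary \ref{rfd}). He deduced this from a compactness theorem for homomorphisms into $B(l^{p}(J))$. The purpose of this paper is to give a short proof of that theorem and to extend it to $p=1$ (Theorem \ref{main}).

The proof in \cite{Boedihardjo} starts from $p>2$. It combines a fourth moment estimate for random sums with a positive functional built from the Russo--Dye theorem and uniform convexity, and then applies the GNS construction. We start from $p<2$, where none of these is needed: multiplying by $e^{ith}$ changes the supremum of the norm over a unitary orbit not at all, while a noncompact orbit would force an increase of order $t^{p}$, against an error of order $t^{2}$. A single application of the Peter--Weyl theorem then gives both the case $p>2$ and residual finite dimensionality.

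Several ideas are borrowed. Comparing powers of $t$ after an almost disjoint perturbation is the method of Delpech's proof of Pitt's theorem \cite{Delpech}. Expanding $e^{ith}$ at a norming unitary is a device from Haagerup's proof of the noncommutative Grothendieck inequality \cite{Haagerup}. The supremum over a unitary orbit and the passage to the opposite algebra both occur in \cite{Boedihardjo}. For $1<p<2$, the conclusion of Lemma \ref{compact} could also be obtained from the deeper fact that duals of $C^{*}$-algebras have cotype $2$ \cite{Tomczak}, which we do not use. Lemma \ref{dense} is classical (see \cite{Shiga} and \cite[Section 3.1]{Ferenczi}), and we include its proof.

\section{Main results and proofs}
All spaces are complex, and {\it homomorphisms} are bounded, linear and multiplicative, but need not preserve units or involutions. The unitary group of a unital $C^{*}$-algebra $\mathcal{A}$ is $\mathcal{U}(\mathcal{A})$; recall that it spans $\mathcal{A}$. If $T$ is an operator on a Banach space $\mathcal{X}$, then $T'$ is its adjoint $y^{*}\mapsto y^{*}\circ T$ on the dual $\mathcal{X}^{*}$. A $C^{*}$-algebra is {\it residually finite dimensional} if its finite dimensional $*$-representations separate its points.

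\begin{theorem}\label{main}
Let $p\in[1,\infty)\backslash\{2\}$, let $J$ be a set, and let $\phi$ be a homomorphism from a $C^{*}$-algebra $\mathcal{A}$ into $B(l^{p}(J))$. Then
\begin{enumerate}[(i)]
\item for each $x\in l^{p}(J)$, the set $\{\phi(a)x\colon a\in\mathcal{A},\,\|a\|\leq 1\}$ is relatively compact in norm; and
\item the $C^{*}$-algebra $\mathcal{A}/\ker\phi$ is residually finite dimensional.
\end{enumerate}
\end{theorem}

\begin{corollary}[\cite{Boedihardjo}]\label{rfd}
Let $p\in(1,\infty)\backslash\{2\}$. The $C^{*}$-algebras that are isomorphic to a subalgebra of some $B(l^{p}(J))$ are exactly the residually finite dimensional ones.
\end{corollary}

For $p>1$, Theorem \ref{main} is \cite[Theorem 2.1]{Boedihardjo}. That paper leaves both statements open for $p=1$. We explain at the end of this section why the corollary, unlike the theorem, fails there.

The proof of Theorem \ref{main} has two steps. Lemma \ref{compact} gives compact orbits when $p<2$. Lemma \ref{dense} turns compact orbits into a dense supply of finite dimensional invariant subspaces, in the space and in its dual at once. Both (i) and (ii) follow directly from this density.

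We begin with the only inequality about $l^{p}(J)$ that the theorem requires.

\begin{lemma}\label{disjoint}
Let $1\leq p<\infty$, $\delta>0$ and $z\in l^{p}(J)$. Let $(y_{n})$ be a bounded sequence in $l^{p}(J)$ with $\|y_{m}-y_{n}\|\geq\delta$ for $m\neq n$. Then
\[\sup_{m,n}\|z+y_{m}-y_{n}\|^{p}\geq\|z\|^{p}+\delta^{p}.\]
\end{lemma}
\begin{proof}
Both sides are continuous in $z$, so we may assume that $z$ is supported on a finite set $F$. Pass to a subsequence of $(y_{n})$ that converges at each point of $F$, and put $w_{n}=y_{n+1}-y_{n}$. Then $\|w_{n}\|\geq\delta$ and
\[\|z+w_{n}\|^{p}-\|w_{n}\|^{p}=\sum_{j\in F}\bigl(|z(j)+w_{n}(j)|^{p}-|w_{n}(j)|^{p}\bigr)\to\|z\|^{p}.\qedhere\]
\end{proof}

\begin{lemma}\label{compact}
Let $1\leq p<2$. Let $\mathcal{A}$ be a unital $C^{*}$-algebra, let $\phi\colon\mathcal{A}\to B(l^{p}(J))$ be a unital homomorphism, and let $x\in l^{p}(J)$. Then $\{\phi(a)x\colon\|a\|\leq 1\}$ is totally bounded.
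\end{lemma}
\begin{proof}
Suppose not. Taking real and imaginary parts and rescaling, we find $\epsilon>0$ and self-adjoint $h_{n}\in\mathcal{A}$ with $\|h_{n}\|\leq\frac{1}{2}$ and $\|\phi(h_{m}-h_{n})x\|\geq\epsilon$ for $m\neq n$. Put
\[C=\|\phi\|,\qquad M=\sup_{u\in\mathcal{U}(\mathcal{A})}\|\phi(u)x\|.\]
Fix $u\in\mathcal{U}(\mathcal{A})$ and $t>0$. If $h$ is self-adjoint and $\|h\|\leq 1$, then $ue^{ith}$ is unitary and $\|e^{ith}-1-ith\|\leq t^{2}$. Hence
\begin{equation}\label{upper}
\|\phi(u)x+it\phi(uh)x\|\leq M+C\|x\|t^{2}.
\end{equation}
The bounded sequence $y_{n}=it\phi(uh_{n})x$ satisfies
\[C\|y_{m}-y_{n}\|\geq\|\phi(u^{*})(y_{m}-y_{n})\|\geq t\epsilon\qquad(m\neq n).\]
So Lemma \ref{disjoint} with $z=\phi(u)x$, and (\ref{upper}) with $h=h_{m}-h_{n}$, give
\[\|\phi(u)x\|^{p}+(t\epsilon/C)^{p}\leq(M+C\|x\|t^{2})^{p}.\]
Taking the supremum over $u$, we obtain
\[(t\epsilon/C)^{p}\leq(M+C\|x\|t^{2})^{p}-M^{p}=O(t^{2})\qquad\text{as }t\to 0.\]
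This is impossible because $p<2$.
\end{proof}

The second step uses the Peter--Weyl theorem in the following form. For a compact Hausdorff group $G$, let $R(G)$ be the space of all $f\in C(G)$ whose translates $g\mapsto f(rgs)$, for $r,s\in G$, span a finite dimensional space. It contains the matrix coefficients of all continuous finite dimensional representations of $G$.

\begin{lemma}[Peter--Weyl; see {\cite[Section 5.2]{Folland}}]\label{peterweyl}
For every compact Hausdorff group $G$, the space $R(G)$ is uniformly dense in $C(G)$.
\end{lemma}

\begin{lemma}\label{dense}
Let $\Gamma$ be a bounded group of invertible operators on a Banach space $\mathcal{X}$ such that $\Gamma x$ is totally bounded for every $x\in\mathcal{X}$. Then
\begin{enumerate}[(a)]
\item the union $\mathcal{Y}$ of the finite dimensional $\Gamma$-invariant subspaces of $\mathcal{X}$ is a norm dense subspace of $\mathcal{X}$; and
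\item the union $\mathcal{Z}$ of the finite dimensional subspaces of $\mathcal{X}^{*}$ invariant under $\{g'\colon g\in\Gamma\}$ is a weak$^{*}$ dense subspace of $\mathcal{X}^{*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the closure of $\Gamma$ in the strong operator topology. It is bounded, and it is compact by Tychonoff's theorem. Multiplication is jointly continuous on bounded sets, so $G$ is closed under products. If a net $(g_{i})$ in $\Gamma$ converges to $g$, then any cluster point of $(g_{i}^{-1})$ in $G$ is an inverse of $g$. Inversion is continuous on $G$ because $g^{-1}x-g_{0}^{-1}x=g^{-1}(g_{0}-g)g_{0}^{-1}x$. Thus $G$ is a compact Hausdorff group.

For $f\in R(G)$, define $T_{f}\in B(\mathcal{X})$ by integrating against Haar measure:
\[T_{f}x=\int_{G}f(g)\,gx\,dg.\]
For $r,s\in G$, the operator $rT_{f}s$ is obtained by replacing $f$ with its translate $g\mapsto f(r^{-1}gs^{-1})$. So these operators span a finite dimensional space $V$, which contains $T_{f}$ and is stable under left and right multiplication by $G$. For $x\in\mathcal{X}$ and $y^{*}\in\mathcal{X}^{*}$, the subspaces $\{Tx\colon T\in V\}$ and $\{y^{*}\circ T\colon T\in V\}$ therefore show that
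\begin{equation}\label{finite}
T_{f}x\in\mathcal{Y}\qquad\text{and}\qquad y^{*}\circ T_{f}\in\mathcal{Z}.
\end{equation}

Suppose that $y^{*}(x)\neq 0$. Then $g\mapsto y^{*}(gx)$ is a nonzero continuous function on $G$, so Lemma \ref{peterweyl} provides $f\in R(G)$ with
\[y^{*}(T_{f}x)=\int_{G}f(g)\,y^{*}(gx)\,dg\neq 0.\]
By (\ref{finite}), no nonzero $y^{*}$ annihilates $\mathcal{Y}$, and no nonzero $x$ is annihilated by $\mathcal{Z}$. Both $\mathcal{Y}$ and $\mathcal{Z}$ are subspaces, since sums of invariant subspaces are invariant. The Hahn--Banach theorem now gives (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that the finite dimensional $\phi(\mathcal{A})$-invariant subspaces have dense union in $l^{p}(J)$. To prove this, we may assume that $\mathcal{A}$ and $\phi$ are unital: adjoin a new unit to $\mathcal{A}$, whether or not it has one, and send it to the identity operator. It then suffices to consider invariance under $\phi(\mathcal{U}(\mathcal{A}))$.

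If $p<2$, the claim follows from Lemma \ref{compact} and Lemma \ref{dense}(a) with $\Gamma=\phi(\mathcal{U}(\mathcal{A}))$. If $p>2$, let $q<2$ be the conjugate exponent. Then $a\mapsto\phi(a)'$ is a unital homomorphism from the opposite $C^{*}$-algebra of $\mathcal{A}$ into $B(l^{q}(J))$. By Lemma \ref{compact}, the group $\Gamma=\{\phi(u)'\colon u\in\mathcal{U}(\mathcal{A})\}$ has totally bounded orbits. The claim follows from Lemma \ref{dense}(b), because $\phi(u)''=\phi(u)$ and a weak$^{*}$ dense subspace of the reflexive space $l^{p}(J)=l^{q}(J)^{*}$ is norm dense.

(i) Given $x$ and $\epsilon>0$, choose a finite dimensional invariant subspace $E$ and $y\in E$ with $\|x-y\|<\epsilon$. Every point of $\{\phi(a)x\colon\|a\|\leq 1\}$ lies within $\|\phi\|\epsilon$ of $\{\phi(a)y\colon\|a\|\leq 1\}$, which is a bounded subset of $E$. Hence the first set is totally bounded.

(ii) Suppose that $\phi(a)\neq 0$. By the claim, $\phi(a)|_{E}\neq 0$ for some finite dimensional invariant subspace $E$. The kernel $\mathcal{I}$ of the homomorphism $b\mapsto\phi(b)|_{E}$ is a closed two-sided ideal of finite codimension, with $\ker\phi\subset\mathcal{I}$ and $a\notin\mathcal{I}$. So $\mathcal{A}/\ker\phi\to\mathcal{A}/\mathcal{I}$ is a $*$-homomorphism onto a finite dimensional $C^{*}$-algebra that does not vanish at $a+\ker\phi$.
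\end{proof}

\begin{proof}[Proof of Corollary \ref{rfd}]
Necessity is Theorem \ref{main}(ii). For sufficiency we follow \cite{Boedihardjo}, replacing the isomorphism theorem of Pe{\l}czy\'nski \cite{Pelczynski} by the inequality behind it. Let $q$ be conjugate to $p$, and let $l_{n}^{2}$ be $n$-dimensional Hilbert space. For $r\in\{p,q\}$, define
\[R_{n,r}\colon l_{n}^{2}\to l^{r}(\{-1,1\}^{n}),\qquad(R_{n,r}\xi)(\sigma)=2^{-n/r}\sum_{i=1}^{n}\sigma_{i}\xi_{i}.\]
Khintchine's inequality \cite[Theorem 2.b.3]{Lindenstrauss} gives $\|R_{n,r}\|\leq K$ with $K$ independent of $n$, and $R_{n,q}'R_{n,p}$ is the identity. If $\mathcal{A}$ is residually finite dimensional, choose $*$-representations $\pi_{\alpha}\colon\mathcal{A}\to B(l_{n_{\alpha}}^{2})$ with $\|a\|=\sup_{\alpha}\|\pi_{\alpha}(a)\|$ for all $a$. Let $J$ be the disjoint union of the sets $\{-1,1\}^{n_{\alpha}}$. Then
\[\phi(a)=\bigoplus_{\alpha}R_{n_{\alpha},p}\,\pi_{\alpha}(a)\,R_{n_{\alpha},q}'\]
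defines a homomorphism into $B(l^{p}(J))$ with $K^{-2}\|a\|\leq\|\phi(a)\|\leq K^{2}\|a\|$.
\end{proof}

Finally, sufficiency fails for $p=1$. The $c_{0}$ direct sum of the matrix algebras $M_{n}$ is residually finite dimensional. Suppose that $\phi$ embeds it into $B(l^{1}(J))$. Fix $n$, and let $(e_{ij})$ be the matrix units of $M_{n}$. Choose a unit vector $x$ fixed by the nonzero idempotent $\phi(e_{11})$, and a functional $y^{*}$ with $\|y^{*}\|=y^{*}(x)=1$. The operator $Q\colon l^{1}(J)\to l_{n}^{2}$ given by $Qy=(y^{*}(\phi(e_{1i})y))_{i=1}^{n}$ has norm at most $\|\phi\|$ and maps the vectors $y_{i}=\phi(e_{i1})x$ to the standard basis. Grothendieck's theorem \cite[Section 2.b]{Lindenstrauss} states that, for a universal constant $K_{G}$, any operator $Q$ from $l^{1}(J)$ to a Hilbert space and any $y_{1},\ldots,y_{n}$ satisfy
\[\sum_{i=1}^{n}\|Qy_{i}\|\leq K_{G}\|Q\|\sup_{|\lambda_{i}|\leq 1}\Bigl\|\sum_{i=1}^{n}\lambda_{i}y_{i}\Bigr\|.\]
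Here this yields $n\leq K_{G}\|\phi\|^{2}\sqrt{n}$, which is false for large $n$.

\begin{thebibliography}{00}
\bibitem{Boedihardjo} M.~T.~Boedihardjo, $C^{*}$-algebras isomorphically representable on $l^{p}$, Anal. PDE 13 (2020), 2173--2181; arXiv:1812.11165.
\bibitem{Delpech} S.~Delpech, A short proof of Pitt's compactness theorem, Proc. Amer. Math. Soc. 137 (2009), 1371--1372.
\bibitem{Ferenczi} V.~Ferenczi and C.~Rosendal, On isometry groups and maximal symmetry, Duke Math. J. 162 (2013), 1771--1831; arXiv:1106.5020.
\bibitem{Folland} G.~B.~Folland, A course in abstract harmonic analysis, CRC Press, Boca Raton, 1995.
\bibitem{Gardella} E.~Gardella and H.~Thiel, Extending representations of Banach algebras to their biduals, Math. Z. 294 (2020), 1341--1354.
\bibitem{Haagerup} U.~Haagerup, The Grothendieck inequality for bilinear forms on $C^{*}$-algebras, Adv. Math. 56 (1985), 93--116.
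\bibitem{Lindenstrauss} J.~Lindenstrauss and L.~Tzafriri, Classical Banach spaces I, Springer-Verlag, Berlin, 1977.
\bibitem{Pelczynski} A.~Pe{\l}czy\'nski, Projections in certain Banach spaces, Studia Math. 19 (1960), 209--228.
\bibitem{Shiga} K.~Shiga, Representations of a compact group on a Banach space, J. Math. Soc. Japan 7 (1955), 224--248.
\bibitem{Tomczak} N.~Tomczak-Jaegermann, The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_{p}$ $(1\leq p<\infty)$, Studia Math. 50 (1974), 163--182.
\end{thebibliography}
\end{document}
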